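\documentclass[twoside,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{case}{Case}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ol}{\overline}

\begin{document}
\title{\bf The growth rate of Gallai-Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $H$, let $gr_k(K_3:H)$ be the least $n$ such that every $k$-coloring of the edges of $K_n$ has a rainbow triangle or a monochromatic $H$. When $H$ is not bipartite, this number is exponential in $k$. We determine the base of the exponential for every such $H$. It is the optimum of an explicit finite system of quadratic inequalities, and so it is a computable algebraic number.

Extending a conjecture of Fox, Grinshpun and Pach on complete graphs, Magnant conjectured that $gr_k(K_3:H)$ has order $(m(H)-1)^{k/2}$, where $m(H)$ is the chromatic Ramsey number of $H$. We show that the conjectured base is correct for all $3$-chromatic graphs, whose exact order of magnitude we find, and incorrect for some graph of every larger chromatic number. In fact the exponent can be almost doubled: for every $\varepsilon>0$, there are graphs with $gr_k(K_3:H)>m(H)^{(1-\varepsilon)(k-1)}$ for all $k\ge2$.
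\end{abstract}

\section{Introduction}

An edge-coloring of a complete graph is a \emph{Gallai coloring} if it has no rainbow triangle. For a graph $H$, the \emph{Gallai-Ramsey number} $gr_k(K_3:H)$ is the least $n$ such that every Gallai coloring of $K_n$ with at most $k$ colors contains a monochromatic copy of $H$. Many known values are collected in \cite{FMO}. Gallai colorings are assembled from $2$-colorings, so one hopes to express these numbers through $2$-color Ramsey numbers $R(\cdot,\cdot)$. For complete graphs, Fox, Grinshpun and Pach proposed a formula.

\begin{conjecture}[\cite{FGP}]\label{Conj:FGP}
For $k\ge1$ and $p\ge3$,
$$
gr_k(K_3:K_p)=\begin{cases}
(R(K_p,K_p)-1)^{k/2}+1&\text{if $k$ is even,}\\
(p-1)(R(K_p,K_p)-1)^{(k-1)/2}+1&\text{if $k$ is odd.}
\end{cases}
$$
\end{conjecture}

The formula holds for $p=3$ \cite{CG} and $p=4$ \cite{LMSSS}. Magnant and Schiermeyer \cite{MS} showed that for $p=5$ it holds if $R(K_5,K_5)\ge44$ and fails if $R(K_5,K_5)=43$. Other graphs have been treated one family at a time; see for instance \cite{MWMS,ZC}. For general $H$, the basic result is due to Gy\'arf\'as, S\'ark\"ozy, Seb\H{o} and Selkow.

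\begin{theorem}[\cite{GSSS}]
For fixed $H$, the number $gr_k(K_3:H)$ is exponential in $k$ if $H$ is not bipartite, and at most linear in $k$ otherwise.
\end{theorem}

This leaves the base of the exponential undetermined. Write $H\to G$ if there is a homomorphism from $H$ to $G$, and say that $G$ \emph{avoids} $H$ if there is none. A \emph{color class} is the spanning subgraph formed by one color, and a coloring avoids $H$ if each of its color classes does. Let $m(H)$ be the least $N$ such that no $2$-coloring of $K_N$ avoids $H$. This is the chromatic Ramsey number of Burr, Erd\H{o}s and Lov\'asz \cite{BEL}. It satisfies $m(H)>(\chi(H)-1)^2$ and $m(K_p)=R(K_p,K_p)$. Magnant gave a general lower bound of order $(m(H)-1)^{k/2}$ and conjectured that it is sharp up to a constant factor.

\begin{conjecture}[\cite{M}]\label{Conj:M}
For every connected non-bipartite graph $H$,
$$
gr_k(K_3:H)=\Theta\big((m(H)-1)^{k/2}\big).
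$$
\end{conjecture}

Here and below, implied constants may depend on $H$. Our main result finds the base for every graph. The formula itself is given in Theorem~\ref{Thm:Weights}.

\begin{theorem}\label{Thm:Main}
For every non-bipartite graph $H$, the limit
$$
\rho(H)=\lim_{k\to\infty}gr_k(K_3:H)^{1/k}
$$
exists and is an algebraic number that can be computed from $H$. Moreover, $gr_k(K_3:H)=O(k\rho(H)^k)$ and
$$
\sqrt{m(H)-1}\le\rho(H)\le(m(H)-1)^{\log_2(\chi(H)-1)}.
$$
\end{theorem}

Conjecture~\ref{Conj:M} predicts equality in the lower bound. The next two results, proven in Section~\ref{Sec:Counter}, disprove it.

\begin{theorem}\label{Thm:Square}
For every $\varepsilon>0$, there are connected non-bipartite graphs $H$, with $m(H)$ arbitrarily large, such that for all $k\ge2$,
$$
gr_k(K_3:H)>m(H)^{(1-\varepsilon)(k-1)}.
$$
\end{theorem}

\begin{theorem}\label{Thm:Roots}
Let each of $n_1,\dots,n_r$ be either $1$ or a prime congruent to $1$ modulo $4$, and suppose that $x=\sqrt{n_1}+\dots+\sqrt{n_r}\ge2$. Then there is a connected graph $H$ with $\chi(H)=\lfloor x\rfloor+1$ and $\rho(H)=x$.
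\end{theorem}

For an integer $\chi\ge4$, take $x=\chi-3+\sqrt5$. Then $x^2$ is irrational, so the conjectured base is wrong for a graph of chromatic number $\chi$. Taking distinct primes shows that $\rho(H)$ can have arbitrarily large degree over $\mathbb{Q}$.

For chromatic number three, the conjectured base is right and we obtain the order of magnitude. Let $B[X_1,\dots,X_q]$ be the graph obtained from a graph $B$ on $\{1,\dots,q\}$ by substituting $X_v$ for each vertex $v$, with $X_u$ completely joined to $X_v$ whenever $uv\in E(B)$. We write $B[X]$ if every $X_v$ is $X$.

\begin{theorem}\label{Thm:Three}
Let $H$ be a $3$-chromatic graph on $n$ vertices. Set $(B,\rho)=(K_2,2)$ if $H\to C_5$, and $(B,\rho)=(C_5,\sqrt5)$ otherwise. Obtain $B^*$ from $B$ by substituting $n$ disjoint copies of $K_{1,n}$ for one vertex and an independent set of order $n$ for every other vertex. Then
$$
gr_k(K_3:H)=\begin{cases}
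\Theta(\rho^k)&\text{if $H$ is a subgraph of $B^*$,}\\
\Theta(k\rho^k)&\text{otherwise.}
\end{cases}
$$
\end{theorem}

The graphs $C_5$, $C_5[\ol{K_2}]$, $K_3$ and $K_{2,2,2}$ give the four orders $2^k$, $k2^k$, $5^{k/2}$ and $k5^{k/2}$. Thus the factor $k$ in Theorem~\ref{Thm:Main} is needed, and the octahedron $K_{2,2,2}$ already violates Conjecture~\ref{Conj:M}, although only by that factor.

We also find the base for the $4$-chromatic wheels, for which \cite{MWMS} gives an upper bound of order $30^k$. Here $\vee$ denotes the join.

\begin{theorem}\label{Thm:Wheel}
For every $j\ge2$, we have $\rho(K_1\vee C_{2j+1})=\sqrt{13}$.
\end{theorem}

Theorems~\ref{Thm:Three} and~\ref{Thm:Wheel} are proven in Section~\ref{Sec:Small}. Theorem~\ref{Thm:Main} is deduced in Section~\ref{Sec:Main} from the following more precise statement. It uses an explicit finite family $\G(H)$ of graphs avoiding $H$, defined after Lemma~\ref{Lem:Finite}.

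A \emph{rule} consists of a graph $B$ on $\{1,\dots,q\}$, where $q\ge1$, and members $X,X_1,\dots,X_q$ and $Y,Y_1,\dots,Y_q$ of $\G(H)$ such that
$$
B[X_1,\dots,X_q]\to X\quad\text{and}\quad\ol B[Y_1,\dots,Y_q]\to Y.
$$
Both $B$ and its complement $\ol B$ then avoid $H$. So $q<m(H)$, and there are finitely many rules. A \emph{weighting} is a function $\phi:\G(H)\to[1,\infty)$ such that, for every rule,
\begin{equation}\label{Eq:Rule}
\sum_{v=1}^q\phi(X_v)\phi(Y_v)\le\phi(X)\phi(Y).
\end{equation}

\begin{theorem}\label{Thm:Weights}
For every non-bipartite graph $H$,
$$
\rho(H)=\min_{\phi}\ \max_{X\in\G(H)}\phi(X),
$$
where the minimum is over all weightings.
\end{theorem}

Weights on the parts of a Gallai partition were used for upper bounds in \cite{FGP,LMSSS,MS}. The point of Theorem~\ref{Thm:Weights} is that the best weights are always matched by a construction.

We do not settle Conjecture~\ref{Conj:FGP}. However, Section~\ref{Sec:Prelim} shows that $gr_k(K_3:K_p)-1\le\rho(K_p)^k$. So for a given $p$, the conjecture holds for all even $k$ if and only if $\rho(K_p)^2=R(K_p,K_p)-1$, which is now a finite problem. We also leave open whether $\rho(H)$ is bounded by a polynomial in $m=m(H)$. Our results show that it can reach $m^{1-o(1)}$ and never exceeds $m^{\frac12\log_2m}$.

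\section{Preliminaries}\label{Sec:Prelim}

We begin with Gallai's structure theorem.

\begin{theorem}[\cite{Gallai}]\label{Thm:Gallai}
The vertex set of a Gallai coloring on at least two vertices has a partition into at least two parts such that any two parts are joined in a single color and at most two colors occur between the parts.
\end{theorem}

Such a partition is a \emph{Gallai partition}. Conversely, substituting Gallai colorings for the vertices of a Gallai coloring gives a Gallai coloring. The \emph{product} of two colorings is obtained by substituting a copy of the second for every vertex of the first.

Let $\theta(G)=\vartheta(\ol G)$ be the Lov\'asz number of the complement of $G$, with $\theta(G)=0$ if $G$ has no vertices. In the categorical product $G\times G'$, two pairs are adjacent when they are adjacent in both coordinates. Part (d) below is due to Godsil, Roberson, \v{S}\'amal and Severini \cite{GRSS}, and the other parts are standard.

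\begin{theorem}[\cite{Lov,Knuth,GRSS}]\label{Thm:Theta}
The parameter $\theta$ has the following properties.
\begin{description}
\item{\rm(a)} $\theta(K_n)=n$, and $G\to G'$ implies $\theta(G)\le\theta(G')$.
\item{\rm(b)} $\theta(G\vee G')=\theta(G)+\theta(G')$, and $\theta$ of a disjoint union is the maximum over its components.
\item{\rm(c)} If $G$ and $G'$ have the same vertex set, then $\theta(G\cup G')\le\theta(G)\theta(G')$.
\item{\rm(d)} $\theta(G\times G')=\min\{\theta(G),\theta(G')\}$.
\item{\rm(e)} For a prime $n\equiv1\pmod4$, the Paley graph $Q_n$ on $n$ vertices is self-complementary and $\theta(Q_n)=\sqrt n$.
\item{\rm(f)} If the vertices of $G$ are nonzero vectors in $\mathbb{R}^d$ and adjacent vertices are orthogonal, then $\theta(G)\le d$.
\end{description}
\end{theorem}

By (a), (b) and (c), we have $\theta(B[X])\le\theta(B)\theta(X)$. Also, any coloring of $K_N$ with color classes $G_1,\dots,G_k$ satisfies
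\begin{equation}\label{Eq:Cover}
N\le\theta(G_1)\cdots\theta(G_k).
\end{equation}

We need the following consequence of a theorem of Alon and Szegedy.

\begin{theorem}[\cite{AS}]\label{Thm:AS}
For every $\beta>0$ there is an integer $a$ such that, for every positive integer $d$, there are at least $d^\beta$ nonzero vectors in $\mathbb{R}^d$ among which any $a+1$ include an orthogonal pair.
\end{theorem}

Next we pass from subgraphs to homomorphisms. Let $H$ be a non-bipartite graph on $n$ vertices, and let $h_k=h_k(H)$ be the largest order of a Gallai coloring with at most $k$ colors that avoids $H$. Thus $h_0=1$, $h_2=m(H)-1$, and $h_k(K_p)=gr_k(K_3:K_p)-1$.

Consider a Gallai coloring on at least $n$ vertices with no monochromatic $H$. Repeated use of Theorem~\ref{Thm:Gallai} gives a rooted tree of vertex sets, called \emph{nodes}. The root is the whole vertex set, the children of a node form a Gallai partition of it, and the leaves are single vertices. Any two disjoint nodes are joined in a single color. Call a node \emph{large} if it has at least $n$ vertices.

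\begin{fact}\label{Fact:Tree}
This tree has the following properties.
\begin{description}
\item{\rm(i)} The coloring between any family of pairwise disjoint large nodes avoids $H$.
\item{\rm(ii)} For each color $c$, a path from the root has at most $n-2$ steps from a node to a child that is joined in color $c$ to another child.
\item{\rm(iii)} If there are $L$ large nodes, then there are fewer than $nR(H,H)L$ vertices.
\end{description}
\end{fact}

\begin{proof}
For (i), a homomorphism from $H$ could be made injective by choosing distinct vertices inside the nodes. For (ii), suppose there are $n-1$ such steps. Take a vertex from the other child at each step, and one more vertex from the end of the path. These form a $K_n$ in color $c$. For (iii), a node has fewer than $R(H,H)$ children, and every vertex lies in a non-large child of a large node.
\end{proof}

\begin{lemma}\label{Lem:Hom}
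For $k\ge1$, we have $h_k<gr_k(K_3:H)\le kn^2R(H,H)\,h_k$.
\end{lemma}

\begin{proof}
The first inequality is clear. By Fact~\ref{Fact:Tree}(i), there are at most $h_k$ minimal large nodes. By (ii), each lies in at most $kn$ nodes. So there are at most $knh_k$ large nodes, and (iii) applies.
\end{proof}

Taking products with disjoint sets of colors gives $h_{k+\ell}\ge h_kh_\ell$. By Fekete's lemma and Lemma~\ref{Lem:Hom}, the limit $\rho(H)$ exists and
\begin{equation}\label{Eq:Fekete}
\rho(H)=\lim_{k\to\infty}h_k^{1/k}=\sup_{k\ge1}h_k^{1/k}.
\end{equation}
Its finiteness will be checked in Section~\ref{Sec:Main}.

Call $G$ and $G'$ \emph{equivalent} if $G\to G'$ and $G'\to G$. For $N\ge2$, define finite families $\G_1(N)\subseteq\G_2(N)\subseteq\cdots$ as follows. Let $\G_1(N)=\{K_1\}$. Let $\G_{j+1}(N)$ consist of all disjoint unions of one or more pairwise non-isomorphic graphs $B[X_1,\dots,X_q]$ with $1\le q<N$ and $X_1,\dots,X_q\in\G_j(N)$.

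\begin{lemma}\label{Lem:Finite}
Suppose that a Gallai coloring has no copy of $K_N$ with at most two colors. Then each color class with clique number at most $j$ is equivalent to a member of $\G_j(N)$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=1$ being clear. Let the color be red. Let $U$ be a red component with at least two vertices, and take a Gallai partition of $U$. It has $q<N$ parts. Since $U$ is connected in red, each part is joined in red to another part, and so has red clique number at most $j-1$. Hence the red graph on $U$ is equivalent to some $B[X_1,\dots,X_q]$ with all $X_v\in\G_{j-1}(N)$. Deleting repeated terms from a disjoint union preserves equivalence.
\end{proof}

Define $\G(H)$ to be the set of members of $\G_{\chi(H)-1}(m(H))$ that avoid $H$. By Lemma~\ref{Lem:Finite}, every color class of a Gallai coloring that avoids $H$ is equivalent to a member of $\G(H)$.

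The last lemma supplies the graphs $H$ for our counterexamples. The use of a categorical product for such purposes goes back to \cite{BEL}, and was developed with the fractional chromatic number in \cite{Zhu,AGL}. Call a class $\mathcal C$ of graphs \emph{prime} if
\begin{itemize}
\item $G\to G'$ and $G'\in\mathcal C$ imply $G\in\mathcal C$,
\item $\mathcal C$ is closed under disjoint unions, and
\item $G,G'\notin\mathcal C$ implies $G\times G'\notin\mathcal C$.
\end{itemize}
By Theorem~\ref{Thm:Theta}, the graphs with $\theta\le x$ form a prime class.

\begin{lemma}\label{Lem:Prime}
Let $\mathcal C$ be prime, and let $\mathcal F$ be a finite nonempty family of graphs outside $\mathcal C$. Then there is a connected graph $H$ such that $H\to F$ for all $F\in\mathcal F$, while every member of $\mathcal C$ avoids $H$.
\end{lemma}

\begin{proof}
The categorical product of the members of $\mathcal F$ lies outside $\mathcal C$, and hence so does one of its components. Take $H$ to be that component.
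\end{proof}

\section{Two Counterexamples}\label{Sec:Counter}

\begin{proof}[Proof of Theorem~\ref{Thm:Roots}]
Let $w=\lfloor x\rfloor$ and $N=R(K_{w+1},K_{w+1})$. Let $\mathcal F$ consist of $K_{w+1}$ and all members of $\G_w(N)$ with $\theta>x$. Apply Lemma~\ref{Lem:Prime} to $\mathcal F$ and the class of graphs with $\theta\le x$. The resulting graph $H$ maps to $K_{w+1}$ but not to $K_w$, so $\chi(H)=w+1$.

A Gallai coloring that avoids $H$ has no monochromatic $K_{w+1}$. By Lemma~\ref{Lem:Finite}, each color class is equivalent to a member of $\G_w(N)$. That member is not in $\mathcal F$, so it has $\theta\le x$. Inequality~\eqref{Eq:Cover} now gives $h_k\le x^k$.

For the lower bound, put $Q_1=K_1$ and $J=Q_{n_1}\vee\dots\vee Q_{n_r}$. Then $\theta(J)=x$, so $J$ avoids $H$. Take one block of vertices for each word $\sigma\in\{1,\dots,r\}^k$. Join two blocks in color $c$ if $c$ is the first position in which their words differ.

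To color the block $\sigma$, let $k_j$ be the number of colors $c$ with $\sigma_c=j$, and form $\lfloor k_j/2\rfloor$ disjoint pairs of these colors. For each pair, take the $2$-coloring of $K_{n_j}$ by $Q_{n_j}$ and its complement. Color the block by the product of all these $2$-colorings, over all $j$.

The result is a Gallai coloring. Inside the block $\sigma$, color $c$ maps to $Q_{n_j}$ with $j=\sigma_c$. Between blocks, color $c$ only joins words that differ in position $c$. So every color class maps to $J$, and
$$
h_k\ge\sum_\sigma\prod_{j=1}^rn_j^{\lfloor k_j/2\rfloor}\ge\frac{x^k}{\sqrt{n_1\cdots n_r}}.
$$
By \eqref{Eq:Fekete}, we have $\rho(H)=x$.
\end{proof}

The example on $169$ vertices in \cite{MS} uses one color in two factors of a product. For Theorem~\ref{Thm:Square}, we do this with all but two of the colors.

\begin{lemma}\label{Lem:Chain}
If $T[\ol T]$ avoids $H$, then $h_k(H)\ge|V(T)|^{k-1}$ for all $k\ge2$.
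\end{lemma}

\begin{proof}
Consider two elements of $V(T)^{k-1}$ that first differ in position $i$. Join them in color $i$ if their $i$th entries are non-adjacent in $T$, and in color $i+1$ otherwise. This is a product of $2$-colorings, so it is a Gallai coloring. For $1<i<k$, projection to positions $i-1$ and $i$ maps color $i$ to $T[\ol T]$. Color $1$ maps to $\ol T$ and color $k$ maps to $T$, and both are subgraphs of $T[\ol T]$.
\end{proof}

We therefore want $T[\ol T]$ to avoid $H$ while $m(H)$ is not much larger than $|V(T)|$. The following classes achieve this. Write $G_v$ for the subgraph of $G$ induced by the neighbors of $v$, and let $D\ge1$.

We define \emph{$(j,D)$-thin} graphs by recursion on $j$. If $j=1$, every vertex is called \emph{exceptional}. If $j\ge2$, a vertex $v$ is exceptional when $G_v$ is not $(j-1,D)$-thin. In both cases, $G$ is $(j,D)$-thin if its exceptional vertices induce a graph with $\theta\le D$.

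\begin{lemma}\label{Lem:Thin}
Thin graphs have the following properties.
\begin{description}
\item{\rm(i)} The $(j,D)$-thin graphs form a prime class.
\item{\rm(ii)} Every $(j,D)$-thin graph is $(j+1,D)$-thin, and every $K_{j+1}$-free graph is $(j,D)$-thin.
\item{\rm(iii)} Let $d\ge1$ and $w\ge0$. If $T$ is $(j,t)$-thin, $\theta(A)\le d$ and $\theta(W)\le w$, then $W\vee T[A]$ is $(j,\,w+(t+j-1)d)$-thin.
\end{description}
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=1$, all the statements follow from Theorem~\ref{Thm:Theta}, so let $j\ge2$.

A homomorphism maps neighborhoods into neighborhoods, so it sends exceptional vertices to exceptional vertices. Whether a vertex is exceptional depends only on its component. If $v$ and $v'$ are exceptional in $G$ and $G'$, then $(v,v')$ is exceptional in $G\times G'$, since its neighborhood is $G_v\times G'_{v'}$. So (i) follows from Theorem~\ref{Thm:Theta}(a), (b) and (d).

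For (ii), a vertex that is exceptional for $j+1$ is exceptional for $j$, and a $K_{j+1}$-free graph has no exceptional vertices.

For (iii), let $S$ be the set of exceptional vertices of $T$, and let $v\notin S$. The neighborhood of a vertex in the copy of $A$ at $v$ is a subgraph of $(W\vee A)\vee T_v[A]$. By induction, this graph is $(j-1,\,w+d+(t+j-2)d)$-thin. So the exceptional vertices of $W\vee T[A]$ lie in $W$ or in the copies of $A$ at vertices of $S$. These induce a graph with $\theta\le w+td$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Square}]
Assume $\varepsilon<1$. Let $a$ be given by Theorem~\ref{Thm:AS} for $\beta=4/\varepsilon$. For an integer $D\ge3$, let $\nu_j(D)$ be the largest order of a $(j,D)$-thin graph $G$ with $\theta(\ol G)\le D$. Put $\nu=\nu_a$.

\begin{claim}\label{Claim:Poly}
$D^\beta\le\nu(D)\le D^{2a}$.
\end{claim}

\begin{proof}
Take the vectors of Theorem~\ref{Thm:AS} in $\mathbb{R}^D$, and join two of them if they are not orthogonal. This graph is $K_{a+1}$-free, and its complement has $\theta\le D$. This gives the lower bound.

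Now let $G$ be $(j,D)$-thin with $\theta(\ol G)\le D$. By \eqref{Eq:Cover}, it has at most $D^2$ exceptional vertices. In particular, $\nu_1(D)\le D^2$. For $j\ge2$, the other vertices have degree at most $\nu_{j-1}(D)$, and independent sets have order at most $D$. Hence $\nu_j(D)\le D^2+D(\nu_{j-1}(D)+1)$, and $\nu_j(D)\le D^{2j}$ follows by induction.
\end{proof}

\begin{claim}\label{Claim:Two}
Let $i,j\le a$. If $G$ is $(i,D)$-thin and $\ol G$ is $(j,D)$-thin, then $|V(G)|<2^{i+j-1}\nu(D)$.
\end{claim}

\begin{proof}
The exceptional vertices of $\ol G$ induce an $(a,D)$-thin subgraph of $G$ whose complement has $\theta\le D$. So there are at most $\nu(D)$ of them, and the same holds for the exceptional vertices of $G$. This proves the claim when $i=1$ or $j=1$. It also proves it when $i,j\ge2$ and every vertex is exceptional in $G$ or in $\ol G$.

Otherwise, choose a vertex that is exceptional in neither. By induction on $i+j$, it has at most $2^{i+j-2}\nu(D)-1$ neighbors in each of $G$ and $\ol G$. The claim follows.
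\end{proof}

Let $t=2a^2$ and $L=t+a-1$. By Claim~\ref{Claim:Poly}, there are arbitrarily large integers $d$ with
$$
\nu(Ld)\le L^{2a+1}\nu(d),
$$
since otherwise $\nu(L^id)$ would grow too quickly with $i$. Fix such a $d$, and put $D=Ld$ and $N=4^a\nu(D)$.

Apply Lemma~\ref{Lem:Prime} to the class of $(a,D)$-thin graphs and the family $\mathcal F$ of all graphs on $N$ vertices outside this class. We obtain a connected graph $H$ that is avoided by every $(a,D)$-thin graph. By Claim~\ref{Claim:Two}, every $2$-coloring of $K_N$ has a color class in $\mathcal F$. Therefore
\begin{equation}\label{Eq:m}
m(H)\le N\le4^aL^{2a+1}\nu(d).
\end{equation}
Since $K_D$ is $(a,D)$-thin, both $\chi(H)$ and $m(H)$ exceed $D$.

\begin{claim}\label{Claim:Sample}
There is an $(a,t)$-thin graph $T$ with $\theta(\ol T)\le d$ and $\lfloor\nu(d)/d^3\rfloor$ vertices.
\end{claim}

\begin{proof}
Let $G$ be an $(a,d)$-thin graph on $\nu(d)$ vertices with $\theta(\ol G)\le d$. For a clique $Z$ of $G$ with $0\le|Z|<a$, let $G_Z$ be the graph induced by its common neighbors, so that $G_\emptyset=G$. Call $Z$ \emph{good} if $G_Z$ is $(a-|Z|,d)$-thin. In that case, let $S_Z$ be the set of exceptional vertices of $G_Z$. By \eqref{Eq:Cover}, we have $|S_Z|\le d^2$. There are at most $\nu(d)^a\le d^t$ good cliques.

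Choose a uniformly random set $U$ of $\lfloor\nu(d)/d^3\rfloor$ vertices. For each good $Z$,
$$
\Pr\big(|U\cap S_Z|>t\big)\le(d^2)^{t+1}d^{-3(t+1)}=d^{-t-1}.
$$
So we may fix $U$ with $|U\cap S_Z|\le t$ for all good $Z$.

We show by downward induction on $|Z|$ that, for good $Z$, the subgraph of $G_Z$ induced by $U\cap V(G_Z)$ is $(a-|Z|,t)$-thin. If $|Z|=a-1$, it has at most $t$ vertices. Otherwise, $Z\cup\{v\}$ is good for every $v\in V(G_Z)\setminus S_Z$. Hence all its exceptional vertices lie in $U\cap S_Z$, and there are at most $t$ of them. Taking $Z=\emptyset$, we see that the subgraph $T$ of $G$ induced by $U$ is as required.
\end{proof}

By Lemma~\ref{Lem:Thin}(iii) with $W$ empty, the graph $T[\ol T]$ is $(a,D)$-thin, so it avoids $H$. By Claim~\ref{Claim:Poly}, we have $d^3\le\nu(d)^{3\varepsilon/4}$. Since $a$ and $L$ depend only on $\varepsilon$, Inequality~\eqref{Eq:m} gives
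$$
|V(T)|\ge\tfrac12\,\nu(d)^{1-3\varepsilon/4}\ge m(H)^{1-\varepsilon}
$$
when $d$ is large. Lemmas~\ref{Lem:Chain} and~\ref{Lem:Hom} complete the proof of Theorem~\ref{Thm:Square}.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Weights} (and Theorem~\ref{Thm:Main})}\label{Sec:Main}

Write $\G=\G(H)$, $m=m(H)$ and $\rho=\rho(H)$.

\begin{proof}[Proof of Theorem~\ref{Thm:Weights}]
We start with the upper bound. Let $\phi$ be a weighting. The rules with $q=1$ and $Y_1=Y=K_1$ show that $X_1\to X$ implies $\phi(X_1)\le\phi(X)$. So $\phi$ extends to all graphs equivalent to members of $\G$, and remains monotone under homomorphisms.

\begin{claim}\label{Claim:Upper}
A Gallai coloring that avoids $H$ and has color classes $G_1,\dots,G_k$, where $k\ge2$, has at most $\phi(G_1)\cdots\phi(G_k)$ vertices.
\end{claim}

\begin{proof}
We use induction on the number of vertices. The case of one vertex holds because $\phi\ge1$. Otherwise, take a Gallai partition $V_1,\dots,V_q$, and assume that only colors $1$ and $2$ occur between the parts. Let $B$ record which pairs of parts are joined in color $1$. Let $X_v$ and $Y_v$ be the classes of colors $1$ and $2$ inside $V_v$. Then $G_1=B[X_1,\dots,X_q]$ and $G_2=\ol B[Y_1,\dots,Y_q]$. Replacing these color classes by equivalent members of $\G$ gives a rule. By induction, monotonicity and \eqref{Eq:Rule},
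$$
\sum_v|V_v|\le\sum_v\phi(X_v)\phi(Y_v)\prod_{i\ge3}\phi(G_i)\le\prod_{i\ge1}\phi(G_i).\qedhere
$$
\end{proof}

It follows from \eqref{Eq:Fekete} that $\rho\le\max_X\phi(X)$ for every weighting $\phi$. We next exhibit a weighting, which shows that $\rho$ is finite. Powers of the clique number $\omega$ are used in a related way in \cite{CPST}.

\begin{claim}\label{Claim:Omega}
Let $\gamma=\log_2(m-1)$. Then $\phi(X)=\omega(X)^\gamma$ is a weighting.
\end{claim}

\begin{proof}
Given a rule, let $z_v=\omega(X_v)\omega(Y_v)/(\omega(X)\omega(Y))\le1$. We must show that $\sum_vz_v^\gamma\le1$. For $u\ne v$, either $\omega(X_u)+\omega(X_v)\le\omega(X)$ or $\omega(Y_u)+\omega(Y_v)\le\omega(Y)$. In both cases $z_u+z_v\le1$.

Let $z=\max_vz_v$. If $z\le1/2$, the sum is at most $(m-1)2^{-\gamma}=1$. Otherwise it is at most $z^\gamma+(m-2)(1-z)^\gamma$. This function of $z$ is convex, and equals $1$ at $z=1/2$ and at $z=1$.
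\end{proof}

It remains to find a weighting whose values are all at most $\rho$. We will turn the failure of the inequalities \eqref{Eq:Rule} into a construction.

Let $\mathbf n=(n_X)_{X\in\G}$ be a vector of nonnegative integers with sum $|\mathbf n|$. Take $|\mathbf n|$ colors, and give $n_X$ of them the label $X$. Let $F(\mathbf n)$ be the largest order of a Gallai coloring with these colors in which every color class maps to its label. Then $F$ is nondecreasing in each coordinate, and \eqref{Eq:Fekete} gives
\begin{equation}\label{Eq:F}
1\le F(\mathbf n)\le h_{|\mathbf n|}\le\rho^{|\mathbf n|}.
\end{equation}
Let $\mathbf e_X$ denote the unit vector at $X$. For a rule, put $\mathbf a=\mathbf e_X+\mathbf e_Y$ and $\mathbf b_v=\mathbf e_{X_v}+\mathbf e_{Y_v}$.

\begin{claim}\label{Claim:Step}
For every rule, every $\mathbf n$, and all nonnegative integers $s_1,\dots,s_q$ with sum $s$,
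$$
F(\mathbf n+s\mathbf a)\ge\binom{s}{s_1,\dots,s_q}F\Big(\mathbf n+\sum_vs_v\mathbf b_v\Big).
$$
\end{claim}

\begin{proof}
Color $B$ red and $\ol B$ blue. Substitute for each vertex $v$ an extremal coloring for $\mathbf n+\mathbf b_v$, in which the two colors accounted for by $\mathbf b_v$ are red and blue, with labels $X_v$ and $Y_v$. Use the same remaining colors, with the same labels, for every $v$.

The red class now maps to $X$ and the blue class maps to $Y$. Each other class is a disjoint union of graphs that map to its label. Thus
$$
F(\mathbf n+\mathbf a)\ge\sum_vF(\mathbf n+\mathbf b_v).
$$
Apply this inequality $s$ times, and keep the terms in which each $v$ is chosen $s_v$ times.
\end{proof}

For a probability vector $p=(p_1,\dots,p_q)$ with positive rational entries, let $\operatorname{Ent}(p)=-\sum_vp_v\ln p_v$. To each rule and each such $p$, associate the affine function
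$$
\ell(\psi)=\Big\langle\mathbf a-\sum_vp_v\mathbf b_v,\ \psi\Big\rangle-\operatorname{Ent}(p),\qquad\psi\in\mathbb{R}^{\G}.
$$
Recall that $\ln\sum_ve^{z_v}=\sup_p\big(\sum_vp_vz_v+\operatorname{Ent}(p)\big)$ for all reals $z_v$. Hence $\phi=e^\psi$ satisfies all the inequalities \eqref{Eq:Rule} if and only if every one of these functions is nonnegative at $\psi$.

Suppose, for a contradiction, that no point of the cube $K=[0,\ln\rho]^{\G}$ has this property. By compactness, there are finitely many of the functions, say $\ell_1,\dots,\ell_r$, such that at each point of $K$ one of them is negative. The image of $K$ under $(\ell_1,\dots,\ell_r)$ is compact, convex and disjoint from the nonnegative orthant. A separating hyperplane gives $y_1,\dots,y_r\ge0$ with
\begin{equation}\label{Eq:Sep}
\sum_iy_i\ell_i(\psi)<0\qquad\text{for all }\psi\in K.
\end{equation}

Let $\mathbf a^i$, $\mathbf b^i_v$ and $p^i$ be the data defining $\ell_i$. Since \eqref{Eq:Sep} is strict and $K$ is compact, we may take the $y_i$ rational. After scaling, all the numbers $y_ip^i_v$ are integers. Define
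$$
\mathbf u=\sum_iy_i\mathbf a^i,\qquad
\mathbf w=\sum_{i,v}y_ip^i_v\mathbf b^i_v,\qquad
E=\sum_iy_i\operatorname{Ent}(p^i).
$$
Let $\mathbf z$ be the coordinatewise maximum of $\mathbf u-\mathbf w$ and $\mathbf 0$. In \eqref{Eq:Sep}, take $\psi$ equal to $\ln\rho$ on the support of $\mathbf z$ and to $0$ elsewhere. This gives
\begin{equation}\label{Eq:Gain}
|\mathbf z|\ln\rho<E.
\end{equation}

Let $t$ be a positive integer. Apply Claim~\ref{Claim:Step} for $i=1,\dots,r$ in turn, with $s_v=ty_ip^i_v$. We obtain
$$
F(\mathbf n+t\mathbf u)\ge M_t\,F(\mathbf n+t\mathbf w)\qquad\text{for all }\mathbf n,
$$
where $M_t$ is a product of multinomial coefficients that does not depend on $\mathbf n$. By Stirling's formula, $\ln M_t=tE-o(t)$. So by \eqref{Eq:Gain}, we may fix $t$ with $M_t>\rho^{t|\mathbf z|}$.

Since $\mathbf w+\mathbf z\ge\mathbf u$ coordinatewise, for every $j\ge1$ we have
$$
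F(t\mathbf u+jt\mathbf z)\ge M_t\,F(t\mathbf w+jt\mathbf z)\ge M_t\,F(t\mathbf u+(j-1)t\mathbf z).
$$
Together with \eqref{Eq:F}, this yields $M_t^{\,j}\le\rho^{t|\mathbf u|+jt|\mathbf z|}$ for all $j$. This is false for large $j$, a contradiction. Hence some weighting has all its values at most $\rho$, and Theorem~\ref{Thm:Weights} is proven.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Equation~\eqref{Eq:Fekete} gives the limit, and also $h_k\le\rho^k$. Taking $k=2$ gives $\rho\ge\sqrt{m-1}$, and Lemma~\ref{Lem:Hom} gives $gr_k(K_3:H)=O(k\rho^k)$. Claim~\ref{Claim:Omega} gives
$$
\rho\le(\chi(H)-1)^{\log_2(m-1)}=(m-1)^{\log_2(\chi(H)-1)}.
$$
Finally, the family $\G$ and all rules can be listed from $H$. So Theorem~\ref{Thm:Weights} defines $\rho$ by an explicit first-order formula over the real numbers with integer coefficients. By Tarski's quantifier elimination \cite{Tarski}, the number $\rho$ is algebraic and computable.
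\end{proof}

\section{Proofs of Theorems~\ref{Thm:Three} and~\ref{Thm:Wheel}}\label{Sec:Small}

\begin{proof}[Proof of Theorem~\ref{Thm:Three}]
A coloring that avoids $H$ has no monochromatic triangle. The only $2$-coloring of $K_5$ with no monochromatic triangle consists of two $5$-cycles, and $K_6$ has no such $2$-coloring. Hence $m(H)-1=\rho^2$.

\begin{fact}\label{Fact:Local}
Consider a $2$-coloring of $K_q$ that avoids $H$, where $q\ge2$. Let $e_v$ be the number of colors at the vertex $v$. Then $\sum_v\rho^{-e_v}\le1$. If $B=C_5$ and $q\le4$, the sum is at most $0.9$.
\end{fact}

Indeed, if some $e_v$ is $1$, then $q\le3$ and the sum is $2/\rho$ or $1/\rho+2/\rho^2$. Otherwise the sum is $q/\rho^2$, and $q\le\rho^2$.

In a Gallai coloring that avoids $H$, a part of a Gallai partition cannot contain a color that joins it to another part. So Fact~\ref{Fact:Local} and induction give $h_k\le\rho^k$. Also $h_k\ge h_2^{\lfloor k/2\rfloor}\ge\rho^{k-1}$. By Lemma~\ref{Lem:Hom}, the number $gr_k(K_3:H)$ is both $\Omega(\rho^k)$ and $O(k\rho^k)$.

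\begin{case}
$H$ is not a subgraph of $B^*$.
\end{case}

Take the product of $k$ single edges if $B=K_2$, or of $\lfloor k/2\rfloor$ triangle-free $2$-colorings of $K_5$ if $B=C_5$, using new colors in each factor. Each of the at least $k-1$ colors $c$ has a homomorphism $\pi_c$ to $B$ with fibers of equal size.

Fix a vertex $b$ of $B$. For a vertex $x$ of the product, let $c_1,\dots,c_\ell$ be the colors with $\pi_c(x)=b$. Replace $x$ by vertices $x_0,\dots,x_\ell$, and give $x_ix_j$ the color $c_j$ for $i<j$. The result is a Gallai coloring on at least $(k-1)\rho^{k-1}/5$ vertices.

Each color class lies in a graph obtained from $B$ by substituting a star forest for $b$ and independent sets for the other vertices. Every $n$-vertex subgraph of such a graph is a subgraph of $B^*$. So there is no monochromatic $H$, and $gr_k(K_3:H)=\Omega(k\rho^k)$.

\begin{case}
$H$ is a subgraph of $B^*$.
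\end{case}

Consider the tree of a Gallai $k$-coloring on a set $V$ of at least $n$ vertices with no monochromatic $H$. By Fact~\ref{Fact:Tree}(iii), it suffices to show that there are $O(\rho^k)$ large nodes. There are at most $h_k\le\rho^k$ minimal large nodes, and so at most $\rho^k$ nodes with two or more large children.

Label each node that has exactly one large child with a color that joins this child to another child. A node labeled $c$ contains $K_{1,n}$ in color $c$. For a large node $U$, let $s_c(U)$ be the largest number of pairwise disjoint nodes labeled $c$ contained in $U$, or $1$ if there are no such nodes. By Fact~\ref{Fact:Tree}(ii), at most $n\,s_c(V)$ nodes are labeled $c$. So the next claim, applied to $V$ and all $k$ colors, finishes this case.

\begin{claim}
Let $U$ be a large node. Let $Q$ be a set of colors that includes every color joining two minimal large nodes in $U$. Then
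$$
\sum_{c\in Q}s_c(U)\le6n\rho^{|Q|}-4n.
$$
\end{claim}

\begin{proof}
We use induction on the number of minimal large nodes in $U$. If there is only one, then the sum is $|Q|$ and the claim holds.

Otherwise, let $U_1,\dots,U_q$ be the large children of the highest node in $U$ that has at least two large children. Every large node in $U$ either lies in some $U_i$ or contains all of them. Hence $s_c(U)\le\sum_is_c(U_i)$.

Let $P_i\subseteq Q$ be the set of one or two colors joining $U_i$ to the other $U_j$, and let $Q_i=Q\setminus P_i$. By Fact~\ref{Fact:Tree}(i), no color of $P_i$ joins two minimal large nodes in $U_i$. So the induction hypothesis applies to $U_i$ and $Q_i$. Fact~\ref{Fact:Local} applies to the coloring between $U_1,\dots,U_q$.

First suppose that $B=K_2$ or $q=5$. Then $s_c(U_i)\le n$ for $c\in P_i$, since otherwise there is a copy of $B^*$ in color $c$. Thus
$$
\sum_{c\in Q}s_c(U)\le\sum_i\big(6n\rho^{|Q_i|}-4n+2n\big)\le6n\rho^{|Q|}-4n.
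$$

Now suppose that $B=C_5$ and $q\le4$. The number $s_c(U_i)$ is at most the number of minimal large nodes in $U_i$, which is at most $h_{|Q_i|}\le\rho^{|Q_i|}$. Since $n\ge3$,
\begin{align*}
\sum_{c\in Q}s_c(U)&\le\sum_i\big((6n+2)\rho^{|Q_i|}-4n\big)\\
&\le0.9(6n+2)\rho^{|Q|}-4n\le6n\rho^{|Q|}-4n.\qedhere
\end{align*}
\end{proof}

This completes the second case and the proof of Theorem~\ref{Thm:Three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Wheel}]
Let $H=K_1\vee C_{2j+1}$. Paul and Tardif \cite{PT} proved that $m(H)=14$, so $\rho(H)\ge\sqrt{13}$. For a graph $X$ that avoids $H$, set
$$
\phi(X)=\begin{cases}
1&\text{if $X$ has no edge,}\\
2&\text{if $X$ has an edge but no $C_3$ or $C_5$,}\\
\sqrt{13}&\text{otherwise.}
\end{cases}
$$
This function is monotone under homomorphisms. By Theorem~\ref{Thm:Weights}, it suffices to verify \eqref{Eq:Rule} whenever $X=B[X_1,\dots,X_q]$ and $Y=\ol B[Y_1,\dots,Y_q]$ both avoid $H$. The case $q=1$ is trivial. If $B$ or $\ol B$ is disconnected, we may split its vertices into two groups and use induction on $q$. So we may assume that $q=2$, or that $q>2$ and both $B$ and $\ol B$ are connected. Note that $X$ and $Y$ contain neither $K_4$ nor $K_1\vee C_5$.

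Suppose that $q=2$, and by symmetry that $B=K_2$. Then one of $\phi(X_1),\phi(X_2)$ is $1$ and the other is at most $2$. Hence $\phi(X_1)+\phi(X_2)\le\phi(X)$, and \eqref{Eq:Rule} follows from $\phi(Y_v)\le\phi(Y)$.

Now suppose that $B$ and $\ol B$ are connected. Then all $\phi(X_v)$ and $\phi(Y_v)$ lie in $\{1,2\}$, and $\phi(X),\phi(Y)\ge2$. Color $B$ red and $\ol B$ blue. Substitute for each $v$ the product of a red $K_{\phi(X_v)}$ and a blue $K_{\phi(Y_v)}$. This gives a $2$-coloring on $N=\sum_v\phi(X_v)\phi(Y_v)$ vertices whose color classes map to $X$ and $Y$.

We always have $N\le13$, and $N\le4$ if $\phi(X)=\phi(Y)=2$. If exactly one of $\phi(X),\phi(Y)$ is $2$, then $N\le7<2\sqrt{13}$, because a graph on $8$ vertices with no $C_3$ or $C_5$ has an independent set of order $4$. Indeed, such a graph is either bipartite or consists of an induced $C_7$ and a further vertex $y$. In the second case, we may label the cycle by $\mathbb{Z}_7$ so that the neighbors of $y$ lie in $\{1,6\}$. Then $\{y,0,2,4\}$ is independent. So \eqref{Eq:Rule} holds in every case.
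\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and M.~Szegedy. Large sets of nearly orthogonal vectors. {\em Graphs Combin.}, 15:1--4, 1999.

\bibitem{AGL} M.~Axenovich, S.~Gaa, and D.~Liu. Chromatic Ramsey numbers and two-color Tur\'an densities. arXiv:2409.07535.

\bibitem{BEL} S.~A. Burr, P.~Erd\H{o}s, and L.~Lov\'asz. On graphs of Ramsey type. {\em Ars Combin.}, 1:167--190, 1976.

\bibitem{CPST} M.~Chudnovsky, I.~Penev, A.~Scott, and N.~Trotignon. Substitution and $\chi$-boundedness. {\em J. Combin. Theory Ser. B}, 103:567--586, 2013.

\bibitem{CG} F.~R.~K. Chung and R.~L. Graham. Edge-colored complete graphs with precisely colored subgraphs. {\em Combinatorica}, 3:315--324, 1983.

\bibitem{FGP} J.~Fox, A.~Grinshpun, and J.~Pach. The Erd\H{o}s-Hajnal conjecture for rainbow triangles. {\em J. Combin. Theory Ser. B}, 111:75--125, 2015.

\bibitem{FMO} S.~Fujita, C.~Magnant, and K.~Ozeki. Rainbow generalizations of Ramsey theory - a dynamic survey. {\em Theory Appl. Graphs}, 0(1), 2014.

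\bibitem{Gallai} T.~Gallai. Transitiv orientierbare Graphen. {\em Acta Math. Acad. Sci. Hungar.}, 18:25--66, 1967.

\bibitem{GRSS} C.~Godsil, D.~E. Roberson, R.~\v{S}\'amal, and S.~Severini. Sabidussi versus Hedetniemi for three variations of the chromatic number. {\em Combinatorica}, 36:395--415, 2016.

\bibitem{GSSS} A.~Gy\'arf\'as, G.~S\'ark\"ozy, A.~Seb\H{o}, and S.~Selkow. Ramsey-type results for Gallai colorings. {\em J. Graph Theory}, 64:233--243, 2010.

\bibitem{Knuth} D.~E. Knuth. The sandwich theorem. {\em Electron. J. Combin.}, 1:A1, 1994.

\bibitem{LMSSS} H.~Liu, C.~Magnant, A.~Saito, I.~Schiermeyer, and Y.~Shi. Gallai-Ramsey number for $K_4$. {\em J. Graph Theory}, 94:192--205, 2020.

\bibitem{Lov} L.~Lov\'asz. On the Shannon capacity of a graph. {\em IEEE Trans. Inform. Theory}, 25:1--7, 1979.

\bibitem{M} C.~Magnant. A general lower bound on Gallai-Ramsey numbers for non-bipartite graphs. {\em Theory Appl. Graphs}, 5(1):Article 4, 2018.

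\bibitem{MS} C.~Magnant and I.~Schiermeyer. Gallai-Ramsey number for $K_5$. arXiv:1901.03622.

\bibitem{MWMS} Y.~Mao, Z.~Wang, C.~Magnant, and I.~Schiermeyer. Ramsey and Gallai-Ramsey number for wheels. arXiv:1905.12414.

\bibitem{PT} N.~Paul and C.~Tardif. The chromatic Ramsey number of odd wheels. {\em J. Graph Theory}, 69:198--205, 2012.

\bibitem{Tarski} A.~Tarski. {\em A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\bibitem{ZC} Y.~Zhang and Y.~Chen. Disproofs of four Gallai-Ramsey-type conjectures. arXiv:2410.01549.

\bibitem{Zhu} X.~Zhu. The fractional version of Hedetniemi's conjecture is true. {\em European J. Combin.}, 32:1168--1175, 2011.

\end{thebibliography}

\end{document}
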